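\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\lmu}{\underline{\mu}}
\newcommand{\supp}{\operatorname{supp}}
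\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Invariable generation of topological full groups]
{Invariable generation of derived topological \\
full groups of Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all subgroups that meet every conjugacy class
of the derived topological full group of a Cantor minimal system.
Up to conjugacy in the full group, they are the derived full groups
of those factors to which every marked finite cover of the system descends.
This decides for which systems the group is invariably generated,
that is, satisfies Jordan's theorem on fixed-point-free elements.
We also give criteria for finite invariable generation,
including a condition on the dimension group
under which three elements suffice.
The condition holds for all Sturmian subshifts,
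so there are infinite simple amenable groups
that are invariably generated by three elements.
We construct a finitely generated simple amenable group
that is invariably generated but not by a finite set,
and another that is the union of the conjugates
of a locally virtually abelian subgroup.
\end{abstract}

\maketitle

\section{Introduction}

A proper subgroup of a finite group always misses some conjugacy class.
This theorem of Jordan \cite{Jo} fails for infinite groups,
and Wiegold \cite{Wi76} began the study of the groups
for which it remains true.
In the terminology of Dixon \cite{Di92},
a subset $\Sigma$ of a group $\Gamma$ invariably generates $\Gamma$
if no proper subgroup contains a conjugate of each element of $\Sigma$.
The group is invariably generated if such a set exists,
and finitely invariably generated if the set can be chosen finite.
The first property means that every transitive action on at least two points
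has a fixed-point-free element.
Finite simple groups are invariably generated by two elements
\cite{GM12,KLS11}.
Kantor, Lubotzky and Shalev proved that a finitely generated linear group
is finitely invariably generated exactly when it is virtually solvable
\cite{KLS15}, and Gelander proved that nonelementary convergence groups
are not invariably generated \cite{Ge15}.
Gelander, Golan and Juschenko showed that Thompson's group $F$
is finitely invariably generated, whereas the simple groups $T$ and $V$
are not invariably generated \cite{GGJ17}.
Further groups of homeomorphisms are studied in \cite{PT24,NPT26}.

The negative results for $T$ and $V$ rest on wandering open sets,
which cannot exist in the presence of an invariant measure of full support.
The basic simple groups preserving such a measure are
the derived topological full groups of Cantor minimal systems.
They are amenable \cite{JM13},
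and for subshifts they are finitely generated \cite{Ma06}.
Does Jordan's theorem hold for these groups?
If it does not, which subgroups violate it?
To our knowledge, the answer was not known for any minimal subshift,
and no finitely generated infinite simple amenable group
was known to be invariably generated.
We answer both questions for every Cantor minimal system.

Let $(X,\phi)$ be a Cantor minimal system.
Its topological full group is denoted by $\sF(\phi)$,
the commutator subgroup of the latter by $\sD(\phi)$,
and its dimension group by $K^0(X)$.
Factors are always totally disconnected, but they may be finite.
A factor map $\pi:(X,\phi)\to(Y,\psi)$ is called proper
if it is not injective.
When $Y$ is infinite, $\pi$ induces an embedding
$\pi^*:\sF(\psi)\to\sF(\phi)$.

The answer involves the finite extensions of the system.
A marked cover is a minimal skew product
$\tilde X=X\times\{1,\dots,k\}$ together with a nonempty clopen set
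$V\subset\tilde X$ that projects injectively onto a proper subset of $X$.
It descends along $\pi$ if $\tilde X$ is the pullback
of a skew product $\tilde Y$ over $Y$ in such a way that
the class of $V$ comes from $K^0(\tilde Y)$ (Definition~\ref{def:marked}).
For $k=1$, this just says that the class of $V$ lies in $\pi^*K^0(Y)$.

\begin{maintheorem}\label{intro:IG}
Let $(X,\phi)$ be a Cantor minimal system.
For a subgroup $H\subset\sD(\phi)$, the two conditions below are equivalent.
\begin{enumerate}
\item $H$ meets every conjugacy class of $\sD(\phi)$.
\item $H$ is conjugate in $\sF(\phi)$ to $\pi^*(\sD(\psi))$,
where $\pi:(X,\phi)\to(Y,\psi)$ is a factor map onto a Cantor minimal system
along which every marked cover descends.
\end{enumerate}
In particular, $\sD(\phi)$ is invariably generated if and only if
there is no proper factor map along which every marked cover descends.
\end{maintheorem}

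The proof is completed in Theorem~\ref{thm:IG}.
Its main step uses only three conjugacy classes,
and so it also gives finite invariable generating sets.

\begin{maintheorem}\label{intro:FIG}
Let $(X,\phi)$ be a Cantor minimal system.
\begin{enumerate}
\item If $K^0(X)$ has a finitely generated subgroup
which is not contained in $\pi^*K^0(Y)$
for any proper factor map $\pi:X\to Y$,
then $\sD(\phi)$ is invariably generated by three elements.
\item Assume that $K^0(X)$ has rank at least two
and that $K^0(X)\otimes\Z/2$ is finite.
Then $\sD(\phi)$ is finitely invariably generated if and only if
there is a finite set $\cM$ of marked covers such that,
along each proper factor map, some member of $\cM$ fails to descend.
\end{enumerate}
\end{maintheorem}

The two parts are Theorems~\ref{thm:three} and \ref{thm:FIG}.
The criteria can be checked in examples,
and they show that all three possible behaviors occur.

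\begin{maintheorem}\label{intro:examples}
For each of the following properties,
there is a minimal subshift whose finitely generated infinite
simple amenable group $\sD(\phi)$ has that property.
\begin{enumerate}
\item It is invariably generated by three elements.
Every Sturmian subshift is an example.
\item It is invariably generated, but not finitely invariably generated.
\item It is not invariably generated.
In fact, it is the union of the conjugates
of a proper locally virtually abelian subgroup.
\end{enumerate}
\end{maintheorem}

Finitely generated groups with property (2) were first obtained
by Minasyan \cite{Mi21} and by Goffer and Lazarovich \cite{GL22},
as limits of small cancellation quotients of hyperbolic groups.
Theorem~\ref{intro:examples} shows that the two notions
remain different among simple amenable groups.

The proofs have two parts.
In the first, we describe the elements of $\sF(\phi)$
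by first return maps on finite covers,
and translate conjugacy into a factor full group into descent.
In the second, we choose three elements $a,b,c$ and study a subgroup $H$
that contains arbitrary conjugates of them.
The translates of the support of $a$ define a factor of $X$.
When this factor is infinite,
$H$ contains elements that act as a local alternating group
on a small clopen set, but we have no control over them elsewhere.
The main difficulty is to remove this unwanted action.
Iterated commutators of random conjugates move a given unwanted point
with doubly exponentially small probability,
while their orbit cocycles grow only exponentially.
This allows us to pass to a finite group,
where the unwanted action can be removed exactly (Lemma~\ref{cleaning}).
No assumption on entropy or on the invariant measures is needed.

Several ingredients come from earlier work.
The use of overlapping transitive supports to obtain multiple transitivity
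is due to Jordan, and the estimate for the support of a commutator
goes back to Bochert; see \cite{DM96} for both.
Nested commutators in $\sA_5$ play the role of conjunctions,
as they do in Barrington's theorem \cite{Ba89}.
The permutation cocycle in Section~\ref{sec:covers} appears,
for minimal elements, in the work of Alvin, Ash and Ormes
on bounded speedups \cite{AAO18}.
The passage from local alternating groups to the whole derived group
follows Nekrashevych \cite{Ne19} and Matui \cite[Section 3]{Ma26},
who uses it to study the maximality of factor full groups.

Section~\ref{sec:prelim} states the known results that we need.
The two parts of the argument occupy
Sections~\ref{sec:covers} and \ref{sec:factors},
and they are combined in Section~\ref{sec:criteria}.
Section~\ref{sec:examples} contains the proof
of Theorem~\ref{intro:examples}.

\section{Preliminaries}\label{sec:prelim}

This section sets up the notation and recalls the facts
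about full groups, factor maps and local alternating groups
on which the later arguments depend.

\subsection{Minimal systems and topological full groups}

By a minimal system we mean a minimal homeomorphism
of a nonempty compact metrizable totally disconnected space.
The space is then finite or a Cantor set.
Throughout the paper $(X,\phi)$ is a minimal system on a Cantor set,
and $\cO(x)$ is the $\phi$-orbit of $x$.
The letter $\mu$ always denotes an invariant probability measure.
For a clopen set $A$, let $\umu(A)$ and $\lmu(A)$ be
the maximum and the minimum of $\mu(A)$ over all such measures.
We have $\lmu(A)>0$ if $A\neq\emptyset$,
and every point has clopen neighborhoods with $\umu$ arbitrarily small.

The dimension group
\[
K^0(X):=C(X,\Z)/\{f\circ\phi-f\mid f\in C(X,\Z)\}
\]
is torsion-free.
We write $[A]$ for the class of the characteristic function of $A$.
The same notation is used for finite minimal systems.

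The topological full group $\sF(\phi)$ consists of the homeomorphisms
$g(x)=\phi^{n_g(x)}(x)$ with $n_g:X\to\Z$ continuous.
Its elements preserve every $\mu$.
Since $\phi$ has no periodic points,
two maps that are locally powers of $\phi$ and agree at a point
agree near that point.
In particular, $\supp(g):=\{x\mid g(x)\neq x\}$ is clopen.
For a nonempty clopen set $A$, let $\phi_A\in\sF(\phi)$ be
the first return map to $A$, extended by the identity.
Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

\begin{theorem}\label{known}
The following statements hold.
\begin{enumerate}
\item The index $I(g):=\int n_g\,d\mu$ is independent of $\mu$
and defines a homomorphism onto $\Z$, with $I(\phi_A)=1$.
The stabilizer in $\sF(\phi)$ of a forward orbit
$\{\phi^n(x)\mid n\geq0\}$ is locally finite \cite[Section 5]{GPS99}.
\item There is a surjective homomorphism
$\sgn:\Ker I\to K^0(X)\otimes\Z/2$ with kernel $\sD(\phi)$.
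It sends an involution $g$ with support $A\sqcup g(A)$ to $[A]$
\cite[Theorem 4.8]{Ma06}.
\item The group $\sD(\phi)$ is simple, and it is finitely generated
if $(X,\phi)$ is a subshift \cite[Theorems 4.9 and 5.4]{Ma06}.
The group $\sF(\phi)$ is amenable \cite{JM13}.
\item For $g\in\sF(\phi)$ and a nonempty clopen set $U$,
there is $e\in\sF(\phi)$ supported in $U$ with $ge\in\sD(\phi)$
\cite[Lemma 2.9]{Ma26}.
\item If $g\in\sF(\phi)$ has the same orbits as $\phi$,
then $g$ is conjugate in $\sF(\phi)$ to $\phi$ or to $\phi^{-1}$
\textup{(}Boyle's theorem; see \cite{BT98}\textup{)}.
\end{enumerate}
\end{theorem}

In (5), it matters that the conjugating map belongs to $\sF(\phi)$.
When $I(g)=1$, this map sends $x$ to the unique point
whose forward $g$-orbit is obtained from the forward $\phi$-orbit of $x$
by adding and removing the same finite number of points.

\begin{theorem}[{\cite[Section 2]{GW95}, \cite[Theorem 6.12]{Ma12}}]
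\label{comparison}
Let $A,B\subset X$ be clopen.
\begin{enumerate}
\item An element of $K^0(X)$ whose integral lies in $(0,1)$
for every $\mu$ is the class of a clopen set.
\item If $\mu(A)<\mu(B)$ for every $\mu$,
then $g(A)\subset B$ for some $g\in\sF(\phi)$.
\item If $[A]=[B]$, then $g(A)=B$ for some $g\in\sF(\phi)$.
\end{enumerate}
\end{theorem}

Assertion (1) is also true for finite minimal systems, by counting.

\begin{lemma}\label{induced}
Let $A,B\subset X$ be nonempty clopen sets.
\begin{enumerate}
\item If $[A]=[B]$, then $\phi_A$ and $\phi_B$ are conjugate in $\sF(\phi)$.
\item If $[A]+[B]\in2K^0(X)$, then $\phi_A\phi_B^{-1}\in\sD(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
Choose $w\in\sF(\phi)$ with $w(B)=A$.
Then $w\phi_Bw^{-1}$ has the same orbits as $\phi_A$.
By Theorem~\ref{known}~(5) for the system $(A,\phi_A)$,
it is conjugate to $\phi_A^{\pm1}$, and the index determines the sign.

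(2)\:
The element $\phi_A^{-1}\phi$ permutes cyclically the levels
of each Kakutani--Rokhlin tower over $A$,
so its signature is $[X\setminus A]$.
Hence $\phi_A\phi_B^{-1}$ has index zero and signature $[A]+[B]$.
\end{proof}

We also need Theorem~\ref{comparison}~(3) with multiplicities.
Let $(Y,\psi)$ be a minimal system.
A space over $Y$ is a compact metrizable space $V$
with a local homeomorphism $p:V\to Y$.
Its multiplicity class is the class of $y\mapsto\#p^{-1}(y)$ in $K^0(Y)$.
A homeomorphism $\theta:V_1\to V_2$ of spaces over $Y$ is called bounded
if $p_2(\theta(v))=\psi^{t(v)}(p_1(v))$ for a continuous $t:V_1\to\Z$.

\begin{lemma}\label{cancellation}
Two spaces over $Y$ are related by a bounded homeomorphism
if and only if they have the same multiplicity class.
\end{lemma}

\begin{proof}
For the `only if' part, cut $V_1$ into clopen sets
on which $t$ is constant and $p_1$ is injective.
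The converse is clear if $Y$ is finite.
Otherwise, identify both spaces with clopen subsets
of $Y\times\{1,\dots,N\}$.
On this space consider the minimal homeomorphism given by
$(y,i)\mapsto(y,i+1)$ for $i<N$ and $(y,N)\mapsto(\psi(y),1)$.
Summation over $i$ identifies its dimension group with $K^0(Y)$,
so Theorem~\ref{comparison}~(3) applies.
\end{proof}

\subsection{Factor maps}\label{subsec:factor}

Let $\pi:(X,\phi)\to(Y,\psi)$ be a factor map onto a minimal system.
Every invariant probability measure on $Y$ lifts to one on $X$,
and the pullback $\pi^*:K^0(Y)\to K^0(X)$ is injective
\cite[Proposition 3.1]{GW95} (for finite $Y$, integrate).
The class $[Y]$ is divisible by $n$ if and only if
$Y$ factors onto the rotation of $\Z/n$.
Indeed, an equation $1=nf+h\circ\psi-h$ says precisely that
$h$ modulo $n$ is such a factor map.
By minimality, this factor map is unique up to an additive constant.

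Define the subgroup
\[
\sF_\pi:=\{g\in\sF(\phi)\mid n_g\text{ is constant on each fiber of }\pi\}.
\]
If $Y$ is infinite, then $\pi$ is injective on each orbit,
and pulling back cocycles gives an isomorphism $\pi^*:\sF(\psi)\to\sF_\pi$.

\begin{lemma}\label{factorgroup}
Let $\pi:X\to Y$ be a factor map.
\begin{enumerate}
\item If $\pi$ is proper, then $\sF_\pi\cap\sD(\phi)\neq\sD(\phi)$.
\item If $\#Y\geq2$ and $\pi^*K^0(Y)$ maps onto $K^0(X)\otimes\Z/2$,
then every element that is conjugate into $\sF_\pi$ by $\sF(\phi)$
is conjugate into $\sF_\pi$ by $\sD(\phi)$.
\item If $\pi^*K^0(Y)=K^0(X)$, then $Y$ is infinite
and $\sF_\pi\cap\sD(\phi)=\pi^*(\sD(\psi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
Given two points in one fiber, there is an element of order three
that moves one of them and fixes the other.
It belongs to $\sD(\phi)$ by Theorem~\ref{known}~(2), but not to $\sF_\pi$.

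(2)\:
The group $K^0(Y)$ is generated by the classes of clopen sets $Z$
with $Z\cap\psi(Z)=\emptyset$.
For such $Z$, the group $\sF_\pi$ contains an involution
with signature $\pi^*[Z]$.
It also contains $\phi$.
Hence $\sF(\phi)=\sF_\pi\,\sD(\phi)$, and the assertion follows.

(3)\:
The space $Y$ is infinite because $X$ has nonempty clopen sets
of arbitrarily small measure.
The embedding $\pi^*$ preserves the index.
It also commutes with the signatures,
as can be checked on involutions.
Since $\pi^*$ is an isomorphism of the groups $K^0$,
Theorem~\ref{known}~(2) gives the equality.
\end{proof}

\subsection{Local alternating groups}

Let $\bn=(n_1,\dots,n_5)$ be a tuple of distinct integers,
and let $Z\subset X$ be a clopen set such that
the sets $\phi^{n_i}(Z)$ are disjoint.
For $\tau$ in the alternating group $\sA_5$,
let $\alpha_Z(\tau)$ be equal to $\phi^{n_{\tau(i)}-n_i}$ on $\phi^{n_i}(Z)$
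and to the identity elsewhere.
Put $\sA(\bn,Z):=\alpha_Z(\sA_5)$.
These groups generate $\sD(\phi)$;
see \cite{Ne19} and \cite[Theorem 2.17]{Ma26}.
The next lemma is a form of \cite[Proposition 3.3 and Lemma 3.4]{Ne19}.

\begin{lemma}\label{localtoglobal}
Let $H\subset\sF(\phi)$ be a subgroup.
Assume that, for every $\bn$, each point of $X$ has
arbitrarily small clopen neighborhoods $Z$ with $\sA(\bn,Z)\subset H$.
Then $\sD(\phi)\subset H$.
\end{lemma}

\begin{proof}
Fix $\bn$ and $Z_0$ for which $\sA(\bn,Z_0)$ is defined.
For clopen sets $Z,Z'\subset Z_0$ we have
\[
[\alpha_Z(\tau),\alpha_{Z'}(\tau')]=\alpha_{Z\cap Z'}([\tau,\tau']),\qquad
\alpha_{Z\cup Z'}(\tau)
=\alpha_Z(\tau)\alpha_{Z'}(\tau)\alpha_{Z\cap Z'}(\tau)^{-1}.
\]
As $\sA_5$ is perfect, the sets $Z\subset Z_0$ with $\sA(\bn,Z)\subset H$
are closed under finite intersections and unions.
They cover $Z_0$, so $Z_0$ is one of them by compactness.
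\end{proof}

\section{Conjugacy classes arising from finite covers}\label{sec:covers}

The aim of this section is to relate conjugacy into $\sF_\pi$
to the descent of marked covers.
We first attach a cover to each element of $\sF(\phi)$.
Propositions~\ref{descent-conjugacy} and \ref{conjugacy-descent}
then give the two directions of the correspondence.

A cover of degree $k$ of $(X,\phi)$ is a skew product
\[
\tilde X=X\times\{1,\dots,k\},\qquad
\tilde\phi(x,i)=(\phi(x),\sigma(x)i),
\]
where $\sigma:X\to\sS_k$ is continuous.
The projection is denoted by $p$.
Covers of finite systems are defined in the same way.
Every cover is a finite disjoint union of clopen minimal covers,
because it is a quotient of the group extension $X\times\sS_k$,
which is the union of the translates of one minimal set.

\begin{definition}\label{def:marked}
A marked cover is a pair $\fm=(\tilde X,V)$,
where $\tilde X$ is a minimal cover and $V\subset\tilde X$ is
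a nonempty clopen set such that $p|V$ is injective and $p(V)\neq X$.
It descends along a factor map $\pi:X\to Y$
if there are a cover $\tilde Y$ of $Y$ and a factor map
$\tilde\pi:\tilde X\to\tilde Y$ with the following properties.
\begin{itemize}
\item For each $x\in X$, $\tilde\pi$ maps the fiber over $x$
bijectively onto the fiber over $\pi(x)$.
\item $[V]$ belongs to $\tilde\pi^*K^0(\tilde Y)$.
\end{itemize}
We let $g_\fm\in\sF(\phi)$ be equal to
$p\circ\tilde\phi_V\circ(p|V)^{-1}$ on $p(V)$
and to the identity elsewhere.
\end{definition}

Conversely, for $g\in\sF(\phi)$ we put
\[
\tilde X_g:=\{(x,\omega)\mid x\in X,\
\omega\subset\cO(x)\text{ is an infinite $g$-orbit}\},
\]
\[
\tilde\phi(x,\omega):=(\phi(x),\omega),\qquad
V_g:=\{(x,\omega)\in\tilde X_g\mid x\in\omega\}.
\]
Let $X_\infty\subset X$ be the union of the infinite $g$-orbits.

\begin{lemma}\label{structure}
Let $g\in\sF(\phi)$.
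\begin{enumerate}
\item The finite $g$-orbits have bounded size, and so $X_\infty$ is clopen.
\item If $X_\infty\neq\emptyset$, then $\tilde X_g$ has a unique topology
making it a cover of $X$ for which the local sections
$x\mapsto(x,\langle g\rangle\phi^n(x))$, $n\in\Z$, are continuous.
The set $V_g$ is clopen.
\item $X$ is a finite disjoint union of $g$-invariant clopen sets $A$,
each of one of the following two kinds.
Either all points of $A$ have the same finite period,
or $A=p(V)$, where $V$ is the intersection of $V_g$
with a minimal component of $\tilde X_g$.
In the second case, a bounded homeomorphism $A\to V$
conjugates $g|A$ to $\tilde\phi_V$ or to its inverse.
\end{enumerate}
In particular, the smallest $g$-invariant set
containing a given clopen set is clopen.
\end{lemma}

\begin{proof}
(1)\:
Choose an integer $R\geq1$ with $|n_g|\leq R$, and put
\[
T(x):=\{(i,j)\mid 0\leq i,j<R,\
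g^m\phi^i(x)=\phi^j(x)\text{ for some }m\geq1\}.
\]
Each of these equalities persists near $x$.
By maximizing $\#T(x)$, we find a nonempty clopen set $Z$
and an integer $J$ such that $T$ is constant on $Z$,
and such that one can take $m\leq J$ for all $z\in Z$ and $(i,j)\in T(z)$.
Call $\{\phi^i(z)\mid0\leq i<R\}$ a window when $z\in Z$.
Windows occur with uniformly bounded gaps along the $\phi$-orbits,
and $g$ cannot jump over a window.
Thus the $g$-orbits that miss all windows have bounded size.
A finite $g$-orbit that meets a window has at most $J$ points.

(2)\:
Each half of an infinite $g$-orbit $\{g^m(y)\}$ tends to
one of the two ends of $\cO(y)\cong\Z$.
If both halves tended to the same end, a distant window would contain
$g^{-m}(y)$ and $g^{m'}(y)$ with $m,m'>J$,
contrary to the choice of $J$.
Hence an infinite $g$-orbit meets every window of its $\phi$-orbit.
Since $T$ is constant on $Z$, there are $i_1,\dots,i_k$ such that,
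for all $z\in Z$, the points $\phi^{i_l}(z)$ form a set of representatives
for the infinite $g$-orbits in $\cO(z)$.
Composing with the first entrance map to $Z$,
we obtain maps $q_1,\dots,q_k:X\to X$, locally powers of $\phi$,
such that the points $q_l(x)$ represent the infinite $g$-orbits in $\cO(x)$.
They identify $\tilde X_g$ with $X\times\{1,\dots,k\}$.
An equality $q_{l'}(\phi(x))=g^mq_l(x)$ or $\phi^n(x)=g^mq_l(x)$
persists near $x$.
Therefore $\tilde\phi$ is a continuous skew product
and the stated sections are continuous.
Their images are clopen and cover $\tilde X_g$,
so they determine the topology.
The image of the section with $n=0$ is $V_g$.

(3)\:
By (1), the sets of points of a given finite period are clopen,
and only finitely many are nonempty.
The projection $V_g\to X_\infty$ is a homeomorphism,
and it maps the orbits of the first return map to the $g$-orbits.
On each minimal component, $g$ is thus identified with an element
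of the full group of $(V,\tilde\phi_V)$ having the same orbits
as $\tilde\phi_V$.
Now apply Theorem~\ref{known}~(5).

The last assertion holds because $g$ is periodic or minimal on each piece.
\end{proof}

\begin{proposition}\label{descent-conjugacy}
For each $g\in\sD(\phi)$ there is a finite set $\cM(g)$ of marked covers
with the following property.
If all members of $\cM(g)$ descend along $\pi:X\to Y$,
then $g$ is conjugate in $\sF(\phi)$ to an element of $\sF_\pi$.
\end{proposition}

\begin{proof}
We may assume $g\neq1$.
Decompose $X$ as in Lemma~\ref{structure}~(3).
A piece of the second kind is not all of $X$, because $I(g)=0$,
so it gives a marked cover $(\tilde X_j,V_j)$.
For a piece of period $d_j$, choose a clopen fundamental domain $B_j$
and take the marked cover $(X,B_j)$ of degree one.
Let $\cM(g)$ consist of these marked covers,
and suppose that they descend along $\pi$.

We construct a model of $g$ over $Y$.
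For a piece of the second kind,
Theorem~\ref{comparison}~(1) gives a clopen set $W_j\subset\tilde Y_j$
with $\tilde\pi_j^*[W_j]=[V_j]$.
Let $g'$ act on $W_j$ as the first return map or its inverse,
according to the sign in Lemma~\ref{structure}~(3),
and let $n'$ be the corresponding signed return time.
For a periodic piece, choose a clopen set $B_j'\subset Y$
with $\pi^*[B_j']=[B_j]$ and put $W_j:=B_j'\times\Z/d_j$.
On this set, let $g'$ add one in the second coordinate and put $n':=0$.
Then $W:=\bigsqcup_jW_j$ is a space over $Y$,
and its projection satisfies $p(g'(w))=\psi^{n'(w)}(p(w))$.
Consider the pullback
\[
\hat W:=\{(x,w)\in X\times W\mid\pi(x)=p(w)\},\qquad
\hat g(x,w):=(\phi^{n'(w)}(x),g'(w)).
\]
For a piece of the second kind, the part of $\hat W$ over $W_j$
is $\tilde\pi_j^{-1}(W_j)$, and $\hat g^{\pm1}$ is its first return map.
Apply Lemma~\ref{induced}~(1) in $\tilde X_j$ to these pieces,
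and Theorem~\ref{comparison}~(3) to the sets $B_j$ and $\pi^{-1}(B_j')$.
We obtain a bounded homeomorphism $X\to\hat W$ that conjugates $g$ to $\hat g$.

It follows that the multiplicity class of $\hat W$ is $[X]$.
As $\pi^*$ is injective, that of $W$ is $[Y]$.
Lemma~\ref{cancellation} gives a homeomorphism $\theta:W\to Y$
with $\theta(w)=\psi^{t(w)}(p(w))$ and $t$ continuous.
Then $\hat\theta(x,w):=\phi^{t(w)}(x)$ is
a bounded homeomorphism $\hat W\to X$.
The cocycle of $\hat\theta\hat g\hat\theta^{-1}$ at $x$ equals
\[
t(g'(w))+n'(w)-t(w),\qquad\text{where }w=\theta^{-1}(\pi(x)).
\]
Thus $\hat\theta\hat g\hat\theta^{-1}\in\sF_\pi$.
The composite of the two bounded homeomorphisms belongs to $\sF(\phi)$
and is the required conjugator.
\end{proof}

\begin{proposition}\label{conjugacy-descent}
For each marked cover $\fm$ there is an element $d_\fm\in\sD(\phi)$
with the following property.
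If $\pi:X\to Y$ is a factor map with $Y$ infinite,
and $d_\fm$ is conjugate in $\sF(\phi)$ to an element of $\sF_\pi$,
then $\fm$ descends along $\pi$.
\end{proposition}

\begin{proof}
Write $\fm=(\tilde X,V)$, and let $\rho$ bound the return times to $V$.
Choose a nonempty clopen set $U\subset X\setminus p(V)$
with $\umu(U)<1/\rho$.
By Theorem~\ref{known}~(4), there is $e$ supported in $U$
with $d_\fm:=g_\fm e\in\sD(\phi)$.
Inside its $\phi$-orbit, the $d_\fm$-orbit of a point of $p(V)$
has lower density at least $1/\rho$.
Every other $d_\fm$-orbit has upper density at most $\umu(U)$.

Suppose that $d:=wd_\fm w^{-1}\in\sF_\pi$ with $w\in\sF(\phi)$.
Since $n_w$ is bounded, $w$ preserves densities.
Whether $x$ belongs to $w(p(V))$ is therefore determined by the set
$\{n_{d^m}(x)\mid m\in\Z\}$, which depends only on $\pi(x)$.
Hence $g:=wg_\fm w^{-1}$ also belongs to $\sF_\pi$.
Write $g=\pi^*(g')$.
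The map $(x,\omega)\mapsto(\pi(x),\pi(\omega))$ is a factor map
$\tilde X_g\to\tilde Y_{g'}$.
It is bijective on fibers, and the preimage of $V_{g'}$ is $V_g$.

It remains to compare $(\tilde X_g,V_g)$ with $\fm$.
For $\tilde x\in\tilde X$, let $\omega(\tilde x)$ be the projection to $X$
of the intersection of $V$ with the orbit of $\tilde x$.
As $\tilde x$ runs through the fiber over $x$, these sets are
the distinct infinite $g_\fm$-orbits in $\cO(x)$.
Thus $\tilde x\mapsto(p(\tilde x),w(\omega(\tilde x)))$ is
an isomorphism of covers $\tilde X\to\tilde X_g$.
The image of $V$ is carried onto $V_g$ by the map
$(x,\omega)\mapsto(w(x),\omega)$, which is locally a power of $\tilde\phi$.
So $[V]$ corresponds to $[V_g]$, and $\fm$ descends.
\end{proof}

\section{Factors arising from three conjugacy classes}\label{sec:factors}

We now study a subgroup that contains three elements of prescribed types.
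The result is Proposition~\ref{prop:main}, which places such a subgroup
between the derived group and the full group of a factor.
We begin with the probabilistic lemma
that will produce local alternating groups.

\begin{lemma}\label{cleaning}
Let $H\subset\sF(\phi)$ be a subgroup,
and let $X=E\sqcup U$ be a clopen partition.
Let $\Sigma$ be a finite set of homeomorphisms of $E$,
each of which is the commutator of two members of $\Sigma$.
Assume that for every $\tau\in\Sigma$ there is
a random element $g_\tau$ of $H$, taking finitely many values, such that
\[
g_\tau|E=\tau\quad\text{and}\quad
\Pr(g_\tau(z)\neq z)\leq1/4\quad\text{for all }z\in U.
\]
Then each $\tau\in\Sigma$, extended by the identity on $U$, belongs to $H$.
\end{lemma}

\begin{proof}
If $[g,h]$ moves $z$, then at least one of the following occurs:
\begin{itemize}
\item $g$ and $h$ both move $z$;
\item $g$ moves $z$, and $h$ moves $g^{-1}(z)$;
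\item $h$ moves $z$, and $g$ moves $h^{-1}(z)$.
\end{itemize}
Suppose that $g$ and $h$ are independent, preserve $U$,
and move each point of $U$ with probability at most $\eta$.
Conditioning on $g$ or on $h$, we see that for $z\in U$
each of the three events has probability at most $\eta^2$.
So $[g,h]$ moves $z$ with probability at most $3\eta^2$.

Write each $\tau\in\Sigma$ as $[\tau',\tau'']$ with $\tau',\tau''\in\Sigma$.
Put $g_\tau^{(0)}:=g_\tau$, and let $g_\tau^{(r+1)}$ be the commutator
of independent copies of $g_{\tau'}^{(r)}$ and $g_{\tau''}^{(r)}$.
Then $g_\tau^{(r)}|E=\tau$ and
\begin{equation}\label{eq:decay}
\Pr\left(g_\tau^{(r)}(z)\neq z\right)
\leq\eta_r:=\tfrac13\left(\tfrac34\right)^{2^r}\qquad(z\in U).
\end{equation}
The element $g_\tau^{(r)}$ is a word of length $\ell:=4^r$
in a finite symmetric subset of $H$ that does not depend on $r$.
Choose an integer $R$ bounding the cocycles of this subset,
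and a partition of $X$ into $N$ clopen sets on which they are constant.
A word of length $\ell$ has cocycle bounded by $R\ell$.
Whether it moves $z$ depends only on the sequence of atoms
containing the points $\phi^i(z)$, $|i|\leq R\ell$.
There are at most $N^{2R\ell+1}$ such sequences.

For each $\tau$, draw $\ell$ independent samples of $g_\tau^{(r)}$.
The probability that, for some $\tau$,
some point of $U$ is moved by more than $\ell/4$ of these samples
is at most
\[
\#\Sigma\cdot N^{2R\ell+1}\,2^\ell\,\eta_r^{\ell/4}
=\#\Sigma\cdot N\left(2N^{2R}\eta_r^{1/4}\right)^\ell.
\]
Fix $x\in X$.
The probability that some sample moves a point of
$U\cap\{\phi^i(x)\mid|i|\leq R\ell\}$ is at most
$\#\Sigma\cdot\ell(2R\ell+1)\eta_r$.
Both bounds tend to zero as $r\to\infty$.
We fix $r$ and a choice of samples for which neither event occurs,
and let $K\subset H$ be the group that they generate.

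Restrict a sample to $U$ and extend it by the identity on $E$.
The resulting element fixes $\phi^i(x)$ for $|i|\leq R\ell$,
and its cocycle is bounded by $R\ell$.
Hence it preserves the forward orbit of $x$.
By Theorem~\ref{known}~(1), $K$ acts on $U$ through a finite group.
In particular, the points of $U$ have only finitely many
different stabilizers in $K$.
Let $z_1,\dots,z_n\in U$ represent them.

Now start again, with $g_\tau$ replaced by a uniformly chosen member
of the list of samples for $\tau$.
The hypotheses of the lemma still hold,
and all the iterated commutators lie in $K$.
Take $r'$ with $n\eta_{r'}<1$.
By \eqref{eq:decay}, some value of the new $g_\tau^{(r')}$
fixes $z_1,\dots,z_n$.
This element of $H$ is the identity on $U$ and equals $\tau$ on $E$.
\end{proof}

A nonempty clopen set $A$ is called a lane of $g\in\sF(\phi)$
if $A\cap\cO(x)$ is a single $g$-orbit for every $x\in X$.
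For example, $A$ is a lane of $\phi_A$ and of $\phi_A^{-1}$.

\begin{setting}\label{setting}
Until the end of this section, $\ep$ is a positive number
and $H\subset\sF(\phi)$ is a subgroup
containing elements $a,b,c$ with the following properties.
\begin{itemize}
\item[(a)] The set $S:=\supp(a)$ is the disjoint union
of two lanes $A$ and $B$ of $a$, and
\[
\ep\leq\lmu(B),\qquad\umu(B)<\lmu(A),\qquad\umu(S)\leq1/16.
\]
\item[(b)] Every clopen set $N$ that contains a $b$-orbit
satisfies $\lmu(N)\geq\ep$.
\item[(c)] The element $c$ has a fixed point,
and it has a lane $P$ with $\umu(X\setminus P)<\ep$.
\end{itemize}
\end{setting}

These properties are preserved when $a,b,c$ are conjugated
by three unrelated elements of $\sF(\phi)$.
In this section, conjugates of $a$ and $c$ are taken in $H$,
and a translate of $S$ is a set $h(S)$ with $h\in H$.
The translates of $S$ are the supports of the conjugates of $a$.

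By (b) and (c), every $b$-orbit meets $P$.
Hence \emph{$H$ is transitive on each $\phi$-orbit}.
In particular, every point lies in a translate of $S$
and is fixed by a conjugate of $c$.

\begin{lemma}\label{spreading}
Let $a_1,\dots,a_n$ be conjugates of $a$, where $n\geq1$,
and let $c'$ be a conjugate of $c$.
Put $L:=\langle c',a_1,\dots,a_n\rangle$,
and let $U$ be the smallest $c'$-invariant set
containing all the sets $\supp(a_i)$.
\begin{enumerate}
\item For each $x\in X$, the set $U\cap\cO(x)$ is a single $L$-orbit.
\item For each nonempty clopen set $T\subset X$,
there is a nonempty finite set $\Phi\subset L$ such that
\[
\#\{h\in\Phi\mid h(z)\in T\}\leq2\,\umu(T)\,\#\Phi
\quad\text{for all }z\in U.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\:
The set $U$ is $L$-invariant.
Let $P'$ be the lane of $c'$ corresponding to $P$.
By (a) and (c), both lanes of $a_i$ meet $P'$.
The intersections are open, so they meet $\cO(x)$.
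It follows that $P'\subset U$, and that $L$ can move every point
of $U\cap\cO(x)$ into the $c'$-orbit $P'\cap\cO(x)$.

(2)\:
The set $U$ is clopen by Lemma~\ref{structure}.
By (1), the map $\phi_U$ agrees locally on $U$ with elements of $L$.
So an $L$-invariant probability measure $\nu$ on $U$ is $\phi_U$-invariant,
and hence it is the normalized restriction of some $\mu$.
As $\mu(U)>1-\ep>1/2$, we get $\nu(T)<2\,\umu(T)$.

The group $L$ is amenable; let $(\Phi_m)$ be a left F\o lner sequence.
Suppose that the inequality in (2) fails for each $\Phi_m$ at some $z_m\in U$.
Then a weak$^*$ limit point $\nu$ of the measures
$(\#\Phi_m)^{-1}\sum_{h\in\Phi_m}\delta_{h(z_m)}$
is $L$-invariant and satisfies $\nu(T)\geq2\,\umu(T)$.
This is a contradiction.
\end{proof}

Write $x\sim y$ if $x$ and $y$ belong to the same translates of $S$.
The quotient $Y:=X/{\sim}$ is compact, metrizable and totally disconnected,
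and $H$ acts on it.
Let $\pi:X\to Y$ be the quotient map.
A union of equivalence classes is called saturated.

\begin{lemma}\label{separation}
Let $\Omega\subset X$ be a nonempty set of at most five points,
and let $x\in X$ be equivalent to none of them.
Then some translate of $S$ contains $x$ and is disjoint from $\Omega$.
\end{lemma}

\begin{proof}
Suppose first that each $y\in\Omega$ is moved
by a conjugate $a_y$ of $a$ that fixes $x$.
Choose a conjugate $c'$ of $c$ that fixes $x$,
and a translate $T$ of $S$ that contains $x$.
Apply Lemma~\ref{spreading}~(2) to $c'$ and the elements $a_y$.
Since $5\cdot2/16<1$, there is $h\in L$ with $h(\Omega)\cap T=\emptyset$.
As $h(x)=x$, the translate $h^{-1}(T)$ has the required properties.

It remains to find the elements $a_y$.
Some translate of $S$ contains exactly one of $x$ and $y$.
If it contains $y$, it is the support of a suitable $a_y$.
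If it contains $x$, apply the preceding paragraph
to the point $y$ and the set $\{x\}$.
This gives a translate that contains $y$ but not $x$.
\end{proof}

For the remainder of the section,
\emph{we assume that $S$ has infinitely many translates}.
Equivalently, $Y$ is infinite.
We write $H_x$ for the stabilizer of $x$ in $H$.

\begin{lemma}\label{stabilizers}
The map $\pi$ is injective on each $\phi$-orbit.
The fixed point set of every element of $H$ is saturated, and so is $A$.
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{eq:lanes}
H_y\not\subset H_{y'}\qquad\text{for all }y\in A,\ y'\in B.
\end{equation}
Suppose that $H_y\subset H_{y'}$.
If $h\in H$ and $h(y)\in A$, then $h(y)=a^j(y)$ for some $j$,
and so $h(y')=a^j(y')\in B$.
By amenability, the closure of the $H$-orbit of $(y,y')$ in $X\times X$
carries an invariant probability measure $\nu$,
and we have $\nu(A\times X)\leq\nu(X\times B)$.
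Both marginals of $\nu$ are $\phi$-invariant,
because $\phi$ agrees locally with elements of $H$.
This contradicts $\umu(B)<\lmu(A)$.

Next, two distinct points of an infinite $a$-orbit are never equivalent.
Otherwise the image of this orbit in $Y$ would be finite,
and so would be the image of its closure, which is $A$ or $B$.
Finitely many $H$-translates of this lane cover $X$,
so $Y$ would be finite.

Suppose now that $y\sim y'$ are distinct points of one $\phi$-orbit.
By transitivity we may assume that $y\in A$.
The set $S$ is saturated.
By the preceding paragraph, $y'$ belongs to $B$,
and no third point of $\cO(y)$ is equivalent to $y$.
Hence $H_y\subset H_{y'}$, contrary to \eqref{eq:lanes}.
This proves the first assertion.

If $x\sim y$ and $h\in H_x$, then $h(y)\sim y$, and therefore $h(y)=y$.
Thus equivalent points have equal stabilizers.
By \eqref{eq:lanes}, no point of $A$ is equivalent to a point of $B$.
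Since $S$ is saturated, so is $A$.
\end{proof}

\begin{lemma}\label{normalization}
After replacing $H,a,b,c$ by their conjugates
under a single element of $\sF(\phi)$,
the map $\pi$ is a factor map onto a Cantor minimal system $(Y,\psi)$,
and $H\subset\sF_\pi$.
\end{lemma}

\begin{proof}
Finitely many $H$-translates of $A$ cover $X$.
We can therefore write $X=\bigsqcup_{i=0}^nh_i(A_i)$,
where $h_i\in H$, the sets $A_i\subset A$ are saturated and clopen,
$h_0=1$ and $A_0=A$.
For $z\in A$, list the points $h_i(z)$ with $z\in A_i$
in increasing order of $i$.
Let $\phi'$ send each point of this list to the next one,
and the last one to $a(z)$.
Then $\phi'\in\sF(\phi)$ has the same orbits as $\phi$.

Each power of $\phi'$ agrees with elements of $H$
on the members of a finite partition into saturated clopen sets.
Hence $\phi'$ induces a homeomorphism of $Y$.
By Lemma~\ref{stabilizers}, the set on which
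a given element of $H$ agrees with a given power of $\phi'$ is saturated.
By Theorem~\ref{known}~(5), a conjugation turns $\phi'$ into $\phi^{\pm1}$,
and both assertions follow.
\end{proof}

\begin{lemma}\label{fivetransitive}
The group $H$ is $5$-transitive on each $\phi$-orbit.
If $\Omega$ consists of five points of one $\phi$-orbit,
then every $3$-cycle of $\Omega$ is induced
by an element $g\in H$ with $\umu(\supp(g))\leq1/8$.
\end{lemma}

\begin{proof}
Let $\cO$ be a $\phi$-orbit.
Suppose that $H$ is $k$-transitive on $\cO$, where $1\leq k\leq4$,
and let $\Omega'\subset\cO$ have $k$ points.
Since $c$ has infinitely many fixed points in $\cO$,
some conjugate of $c$ fixes $\Omega'$ pointwise.
By Lemmas~\ref{separation} and \ref{stabilizers},
each point of $\cO\setminus\Omega'$ is moved
by a conjugate of $a$ that fixes $\Omega'$ pointwise.
Lemma~\ref{spreading}~(1) shows that the pointwise stabilizer of $\Omega'$
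is transitive on $\cO\setminus\Omega'$.
Thus $H$ is $(k+1)$-transitive.

Take $y\in S\cap\cO$ and distinct points $z,z'\in\cO\setminus S$.
Choose $h\in H$ that fixes $y$,
exchanges $a(y)$ with $z$, and exchanges $a^{-1}(y)$ with $z'$.
The commutator $[a,hah^{-1}]$ maps
$y\mapsto a(y)\mapsto z\mapsto y$.
Its support lies in $S\cup h(S)$,
so it has infinitely many fixed points in $\cO$.
By $5$-transitivity, its conjugates induce all the $3$-cycles of $\Omega$.
\end{proof}

\begin{proposition}\label{prop:main}
In Setting~\ref{setting}, suppose that $S$ has infinitely many translates.
Then there are $w\in\sF(\phi)$ and a factor map $\pi$
onto a Cantor minimal system $(Y,\psi)$ such that
\[
\pi^*(\sD(\psi))\subset wHw^{-1}\subset\pi^*(\sF(\psi)).
\]
\end{proposition}

\begin{proof}
We may assume that the conclusion of Lemma~\ref{normalization} holds.
We verify the hypothesis of Lemma~\ref{localtoglobal} for $(Y,\psi)$.
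Fix $\bn=(n_1,\dots,n_5)$ and $x\in X$,
and put $\Omega:=\{\phi^{n_1}(x),\dots,\phi^{n_5}(x)\}$.
For each $\tau\in\sA_5$, choose $f_\tau\in H$ inducing $\tau$ on $\Omega$.
By Lemma~\ref{fivetransitive}, we can arrange that $f_1=1$
and that $\umu(\supp(f_\tau))\leq1/8$ when $\tau$ is a $3$-cycle.
Choose also a conjugate $c'$ of $c$ that fixes $\Omega$ pointwise.

The cocycles of these elements are locally constant functions on $Y$.
For any sufficiently small clopen neighborhood $Z$ of $\pi(x)$,
the group $\sA(\bn,Z)\subset\sF(\psi)$ is therefore defined, and on
\[
O:=\bigsqcup_{i=1}^5\pi^{-1}(\psi^{n_i}(Z))
\]
we have $c'=1$ and $f_\tau=\pi^*(\alpha_Z(\tau))$ for all $\tau$.
By Lemma~\ref{separation} and compactness,
there are conjugates $a_1,\dots,a_n$ of $a$ that fix $\Omega$ pointwise
and whose supports cover $X\setminus O$.
Their common fixed point set $E'$ is saturated and clopen,
and $\Omega\subset E'\subset O$.
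The set $E:=\bigcap_\tau f_\tau(E')$ is invariant
under the action of $\sA_5$ on $O$.
Consequently,
\[
E=\bigsqcup_{i=1}^5\pi^{-1}(\psi^{n_i}(Z'))
\]
for a clopen set $Z'$ with $\pi(x)\in Z'\subset Z$.

The complement $U:=X\setminus E$ is the union of the supports
of the elements $f_\tau a_jf_\tau^{-1}$, and it contains $\supp(c')$.
Hence Lemma~\ref{spreading} applies to these elements and $c'$,
with this set $U$, and the group $L$ fixes $E$ pointwise.
For a $3$-cycle $\tau$, take the set $\Phi\subset L$
associated with $T=\supp(f_\tau)$.
Put $g_\tau:=h^{-1}f_\tau h$, where $h$ is chosen uniformly from $\Phi$.
This random element agrees with $f_\tau$ on $E$,
and it moves each point of $U$ with probability at most $1/4$.

Every $3$-cycle in $\sA_5$ is the commutator of two $3$-cycles.
Lemma~\ref{cleaning} now gives $\pi^*(\alpha_{Z'}(\tau))\in H$
for all $3$-cycles $\tau$, and hence $\pi^*(\sA(\bn,Z'))\subset H$.
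By Lemma~\ref{localtoglobal}, $H$ contains $\pi^*(\sD(\psi))$.
\end{proof}

\section{Criteria for invariable generation}\label{sec:criteria}

We now deduce Theorems~\ref{intro:IG} and \ref{intro:FIG}.
The first step is to realize Setting~\ref{setting} inside $\sD(\phi)$.

\begin{lemma}\label{abc}
There are $\ep>0$ and $a,b\in\sD(\phi)$
satisfying \textup{(a)} and \textup{(b)} of Setting~\ref{setting}.
If $K^0(X)$ has rank at least two,
we can arrange that $[S]$ and $[X]$ are linearly independent.
For every $\ep>0$, there is $c\in\sD(\phi)$ satisfying \textup{(c)}.
\end{lemma}

\begin{proof}
Choose a nonempty clopen set $T$ with $T\cap\phi(T)=\emptyset$
and $\umu(T)\leq1/32$.
The classes of such sets generate $K^0(X)$,
so in rank at least two we can take $[T]$ independent of $[X]$.
Put $S:=T\sqcup\phi(T)$.
Choose a nonempty clopen set $B\subset S$ with $\umu(B)<\lmu(T)/2$,
and put $A:=S\setminus B$ and $\ep:=\lmu(B)$.
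Define
\[
a:=\phi_A\phi_B^{-1},\qquad
b:=\left(\phi_T\phi_{X\setminus T}^{-1}\right)^2.
\]
Then $a$ satisfies (a), and it lies in $\sD(\phi)$
by Lemma~\ref{induced}~(2).
The element $b$ lies in $\sD(\phi)$ because it is
the square of an element of index zero.
If a clopen set $N$ contains a $b$-orbit in $T$,
then $N\cup\phi_T(N)$ contains a dense subset of $T$, and hence all of $T$.
So $\lmu(N)\geq\lmu(T)/2\geq\ep$.
The same argument applies to the larger set $X\setminus T$, proving (b).

Finally, choose a nonempty clopen set $P\neq X$ with $\umu(X\setminus P)<\ep$.
By Theorem~\ref{known}~(4), there is $e$ supported
in a proper clopen subset of $X\setminus P$
such that $c:=\phi_Pe$ belongs to $\sD(\phi)$.
\end{proof}

\begin{theorem}\label{thm:IG}
A subgroup $H\subset\sD(\phi)$ meets every conjugacy class of $\sD(\phi)$
if and only if it is conjugate in $\sF(\phi)$ to $\pi^*(\sD(\psi))$
for a factor map $\pi:(X,\phi)\to(Y,\psi)$
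along which every marked cover descends.
For such a factor map, $Y$ is infinite,
and $\pi^*(\sD(\psi))=\sD(\phi)$ exactly when $\pi$ is injective.
\end{theorem}

\begin{proof}
The property of meeting every conjugacy class of $\sD(\phi)$
is invariant under conjugation by $\sF(\phi)$.

Suppose that every marked cover descends along $\pi$.
The covers of degree one show that $\pi^*K^0(Y)=K^0(X)$.
By Lemma~\ref{factorgroup}, $Y$ is infinite
and $\pi^*(\sD(\psi))=\sF_\pi\cap\sD(\phi)$,
and this subgroup is proper exactly when $\pi$ is proper.
It meets every conjugacy class
by Proposition~\ref{descent-conjugacy} and Lemma~\ref{factorgroup}~(2).

Conversely, suppose that $H$ meets every conjugacy class.
By Lemma~\ref{abc}, we are in Setting~\ref{setting}.
Assume that $S$ has only finitely many translates.
They generate a finite $H$-invariant clopen partition with at least two atoms.
Take $\ep'>0$ smaller than $\lmu(N)$ for every atom $N$.
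The group $H$ contains an element $c'$ satisfying (c) for $\ep'$.
Its lane meets every atom, so $c'$ permutes the atoms transitively.
This is impossible, because $c'$ has a fixed point.

By Proposition~\ref{prop:main}, we may therefore assume that
$\pi^*(\sD(\psi))\subset H\subset\sF_\pi$ with $Y$ infinite.
Since $H$ contains a conjugate of each $d_\fm$,
every marked cover descends by Proposition~\ref{conjugacy-descent}.
Lemma~\ref{factorgroup}~(3) then gives $H=\pi^*(\sD(\psi))$.
\end{proof}

The choice of $c'$ above depends on $H$.
With finitely many conjugacy classes, we use the following lemma instead.

\begin{lemma}\label{irrational}
In Setting~\ref{setting}, if $[S]$ and $[X]$ are linearly independent,
then $S$ has infinitely many translates.
\end{lemma}

\begin{proof}
Otherwise the translates generate a finite $H$-invariant clopen partition.
The $H$-orbits are dense, so $H$ permutes the atoms transitively.
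Hence all atoms have the same class,
and both $[S]$ and $[X]$ are multiples of it.
\end{proof}

\begin{theorem}\label{thm:three}
Suppose that a finitely generated subgroup $\Lambda\subset K^0(X)$
is not contained in $\pi^*K^0(Y)$ for any proper factor map $\pi:X\to Y$.
Then $\sD(\phi)$ is invariably generated by three elements.
\end{theorem}

\begin{proof}
If $K^0(X)$ had rank one, then $\Lambda+\Z[X]$ would be
generated by an element $[X]/n$,
and so would come from the proper factor $\Z/n$.
Thus the rank is at least two.
Take $\ep,a,b$ and $c_0$ from Lemma~\ref{abc},
with $[S]$ independent of $[X]$.
We modify $c_0$ so that its conjugacy class records $\Lambda$.

Choose clopen sets $W_1,\dots,W_r$
whose classes generate a group containing $\Lambda$.
By Lemma~\ref{structure}~(1), we can choose distinct odd integers
$d_1,\dots,d_{2r}$ larger than all finite periods of $c_0$.
Let $N$ be a large integer.
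Take a Kakutani--Rokhlin partition with heights at least $N^2$
in which each $W_j$ is a union of levels.
In each tower, divide the number of levels in $W_j$ by $N$ with remainder.
This yields clopen sets $T_1,\dots,T_{2r}$ such that
\[
[W_j]=N[T_{2j-1}]+[T_{2j}],\qquad\umu(T_i)\leq1/N.
\]
If $N$ is large enough, Theorem~\ref{comparison}~(2) lets us place
$d_i$ copies of each $T_i$, all disjoint,
in a proper subset of the fixed point set of $c_0$.
Let $t\in\sF(\phi)$ permute the copies of each $T_i$ cyclically,
with period $d_i$, and fix all other points.
Since $t$ has odd order, $c:=c_0t$ belongs to $\sD(\phi)$.
It still satisfies (c).

Let $H\subset\sD(\phi)$ contain conjugates of $a,b,c$.
By Lemma~\ref{irrational} and Proposition~\ref{prop:main},
after a conjugation in $\sF(\phi)$ we have
$\pi^*(\sD(\psi))\subset H\subset\pi^*(\sF(\psi))$.
In particular, $c$ is conjugate in $\sF(\phi)$
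to $\pi^*(c')$ for some $c'\in\sF(\psi)$.
Let $T_i'\subset Y$ be a clopen fundamental domain
for the points of period exactly $d_i$ under $c'$.
Then $d_i\pi^*[T_i']=d_i[T_i]$, and so $[T_i]\in\pi^*K^0(Y)$.
Hence $\Lambda\subset\pi^*K^0(Y)$.
It follows that $\pi$ is injective and that $H=\sD(\phi)$.
\end{proof}

\begin{theorem}\label{thm:FIG}
Consider the following two conditions.
\begin{enumerate}
\item $\sD(\phi)$ is finitely invariably generated.
\item There is a finite set $\cM$ of marked covers such that,
along each proper factor map, some member of $\cM$ fails to descend.
\end{enumerate}
If $K^0(X)\otimes\Z/2$ is finite, then \textup{(1)} implies \textup{(2)}.
If $K^0(X)$ has rank at least two, then \textup{(2)} implies \textup{(1)}.
\end{theorem}

\begin{proof}
(1)$\implies$(2)\:
Let $\Sigma$ be a finite invariable generating set.
Choose nonempty proper clopen sets $W_1,\dots,W_r$, with $r\geq1$,
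whose classes generate $K^0(X)\otimes\Z/2$.
Let $\cM$ consist of the marked covers $(X,W_j)$
and the members of $\cM(g)$ for $g\in\Sigma$.
Suppose that they all descend along $\pi:X\to Y$.
Then $\#Y\geq2$, because $[W_1]\notin\Z[X]$.
By Proposition~\ref{descent-conjugacy} and Lemma~\ref{factorgroup}~(2),
the subgroup $\sF_\pi\cap\sD(\phi)$ contains
a $\sD(\phi)$-conjugate of each element of $\Sigma$.
So it equals $\sD(\phi)$, and $\pi$ is injective
by Lemma~\ref{factorgroup}~(1).

(2)$\implies$(1)\:
Take $a,b,c$ from Lemma~\ref{abc}, with $[S]$ independent of $[X]$.
Let $H\subset\sD(\phi)$ contain conjugates of $a,b,c$
and of $d_\fm$ for all $\fm\in\cM$.
By Lemma~\ref{irrational}, Proposition~\ref{prop:main} applies.
All members of $\cM$ descend along the resulting factor map
by Proposition~\ref{conjugacy-descent}.
This map is therefore injective, and $H=\sD(\phi)$.
\end{proof}

\begin{remark}
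We do not know whether two elements suffice in Theorem~\ref{thm:three}.
\end{remark}

\section{Examples}\label{sec:examples}

The three parts of Theorem~\ref{intro:examples} are proved
in Propositions~\ref{sturmian}, \ref{notFIG} and \ref{notIG}, respectively.
The first concerns Sturmian subshifts.
The other two use Toeplitz subshifts whose defining words
differ by a law of the wreath products $\Z\wr\sS_k$.
In each case, $\sD(\phi)$ is finitely generated, infinite,
simple and amenable by Theorem~\ref{known}~(3).

\subsection{Sturmian subshifts}

Let $\alpha\in\mathbb{R}/\Z$ be irrational.
The Sturmian system $(X,\phi)$ is obtained from the rotation by $\alpha$
by doubling every point of $\Z\alpha$.
A clopen set $V\subset X$ corresponds to a finite union of arcs,
and its set of end points $\partial V$ is contained in $\Z\alpha$.

\begin{proposition}\label{sturmian}
For every Sturmian system,
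$\sD(\phi)$ is invariably generated by three elements.
\end{proposition}

\begin{proof}
It is known that the only proper factor is a point (see \cite{Du00});
we include the short argument.
Suppose that $\pi(x)=\pi(x')$ with $x\neq x'$,
and let $V$ be the preimage of a clopen set.
Then $\phi^n(x)\in V$ if and only if $\phi^n(x')\in V$.
If $x$ and $x'$ are the two copies of a doubled point,
this gives $\partial V=\emptyset$.
Otherwise their images in the circle differ by some $\beta\neq0$,
and the finite set $\partial V$ is invariant under the rotation by $\beta$.
If it were nonempty, $\beta$ would be an element of $\Z\alpha$
of finite order, which is impossible.
In both cases $V$ is $\emptyset$ or $X$.

Thus $\pi^*K^0(Y)=\Z[X]$ for every proper factor map.
Apply Theorem~\ref{thm:three} to $\Lambda=\Z[W]$,
where $W$ is any nonempty proper clopen set.
\end{proof}

The group $\sD(\phi)$ determines the system up to flip conjugacy \cite{BM08},
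and hence it determines $\pm\alpha$.
So Proposition~\ref{sturmian} provides
continuum many pairwise nonisomorphic groups.

\subsection{Toeplitz subshifts}

We first describe the features shared by the two remaining examples.
For $n\geq0$, let $\cW_n$ be a finite set of words of a common length $h_n$,
called $n$-words, with two distinguished members $s_n\neq e_n$.
The set $\cW_0$ is the alphabet.
We assume that each $(n+1)$-word is a concatenation of $n$-words
in which every $n$-word occurs,
$s_n$ occurs in the first place and nowhere else, and $e_n$ comes last.
Let $X$ be the set of two-sided sequences that are
concatenations of $n$-words for every $n$, and let $\phi$ be the shift.

By induction on $n$, the decomposition into $n$-words is unique,
because $s_n$ marks the beginnings of the $(n+1)$-words.
The positions of the origin in these words define
a factor map $\kappa$ onto the odometer $\varprojlim\Z/h_n$.
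For large $n$, a given word occurring in $X$ lies
in an $(n+1)$-word or in $e_ns_n$, and hence in every $(n+2)$-word.
Thus $X$ is an infinite minimal subshift.
The map $\kappa$ is proper, since an odometer is not expansive.

Let $\fm=(\tilde X,V)$ be a marked cover of degree $k$,
given by $\sigma:X\to\sS_k$.
Regard $\Z\wr\sS_k$ as a permutation group on $\Z\times\{1,\dots,k\}$,
and define a continuous map $\xi:X\to\Z\wr\sS_k$ by
\[
\xi(x)(t,i):=(t+1_V(x,i),\sigma(x)i).
\]
In the decomposition of a point of $X$,
each $n$-word is preceded by $e_{n-1}$ and followed by $s_{n-1}$.
For large $n$, it follows that the product
\[
\xi[v]:=\xi(\phi^{h_n-1}(x))\cdots\xi(\phi(x))\xi(x)
\]
is the same for all $x$ whose decomposition has
the $n$-word $v$ starting at the origin.
If moreover $n\geq k$ and $m=n!$,
then the $m$-th powers in $\Z\wr\sS_k$ lie in $\Z^k$, and so
\begin{equation}\label{eq:law}
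\xi[v]^m\xi[v']^m=\xi[v']^m\xi[v]^m\qquad(v,v'\in\cW_n).
\end{equation}

\begin{lemma}\label{blockdescent}
Let $n$ be so large that $\xi[v]$ is defined for $v\in\cW_n$,
and let $\pi:X\to Y$ be a factor map.
Suppose that $\pi(x)$ determines both the position of the origin
in its $n$-word $v$ and the value $\xi[v]$.
Then $\fm$ descends along $\pi$.
\end{lemma}

\begin{proof}
If the origin has position $j\in\{0,\dots,h_n-1\}$ in $v$, put
\[
\gamma(x):=\left(\xi(\phi^{-1}(x))\cdots\xi(\phi^{-j}(x))\right)^{-1}.
\]
Then $\gamma(\phi(x))\xi(x)\gamma(x)^{-1}$ equals $\xi[v]$ if $j=h_n-1$,
and it is trivial otherwise.
Hence it has the form $\xi'(\pi(x))$ with $\xi'$ continuous.
Write
\[
\gamma(x)(t,i)=(t+u(x,i),\bar\gamma(x)i),\qquad
\xi'(y)(t,i)=(t+f(y,i),\sigma'(y)i).
\]
The map $\tilde\pi(x,i):=(\pi(x),\bar\gamma(x)i)$ is a factor map
onto the cover of $Y$ defined by $\sigma'$,
and $1_V=f\circ\tilde\pi+u-u\circ\tilde\phi$.
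\end{proof}

For the first example, let $\cW_n=\{s_n,e_n,d_n\}$, where
\[
s_{n+1}:=s_ne_n^me_n^md_n^me_n,\qquad
e_{n+1}:=s_ne_n^md_n^me_n^me_n,\qquad
d_{n+1}:=s_nd_n^me_n^me_n^me_n
\]
and $m=n!$.

\begin{proposition}\label{notIG}
For this subshift, $\sD(\phi)$ is the union of the conjugates
of a proper locally virtually abelian subgroup.
\end{proposition}

\begin{proof}
Let $\fm$ be a marked cover.
By \eqref{eq:law}, for large $n$ the value $\xi[v]$
is the same for all three $(n+1)$-words.
So $\fm$ descends along $\kappa$ by Lemma~\ref{blockdescent}.
By Theorem~\ref{thm:IG}, the proper subgroup $\sF_\kappa\cap\sD(\phi)$
meets every conjugacy class.
The group $\sF_\kappa$ is the increasing union
of the groups $\Z\wr\sS_{h_n}$ associated with the factors $\Z/h_n$,
so it is locally virtually abelian.
\end{proof}

For the second example, let $\cW_n=\{s_n,e_n,d_{n,0},\dots,d_{n,n}\}$.
With $m=n!$, put
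\[
e_{n+1}:=s_n\,d_{n,0}d_{n,1}\cdots d_{n,n}\,(e_ne_n)^{n+2}\,
e_n^md_{n,0}^m\,e_n.
\]
Number the $n+2$ displayed pairs $e_ne_n$ from $0$ to $n+1$.
The other $(n+1)$-words are obtained from $e_{n+1}$ as follows.
\begin{itemize}
\item For $j\leq n$, the word $d_{n+1,j}$ has $d_{n,j}d_{n,j}$
in place of pair number $j$.
\item The word $s_{n+1}$ has $d_{n,0}d_{n,0}$
in place of pair number $n+1$.
\item The word $d_{n+1,n+1}$ has $d_{n,0}^me_n^m$
in place of $e_n^md_{n,0}^m$.
\end{itemize}

\begin{proposition}\label{notFIG}
For this subshift, $\sD(\phi)$ is invariably generated,
but it is not finitely invariably generated.
\end{proposition}

\begin{proof}
For $v\in\cW_n$, let $C(v)$ be the clopen set of points
whose decomposition has the $n$-word $v$ starting at the origin.
Let $f_j$ be the characteristic function of $C(d_{j,j})$.
For an $n$-word $v$ with $n\geq j$, write $f_j[v]$
for the sum of $f_j$ along $v$.
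Induction on $n$ gives
\begin{equation}\label{eq:unbounded}
f_j[d_{n,j}]-f_j[e_n]=2^{n-j}.
\end{equation}

We first prove invariable generation.
By Theorem~\ref{thm:IG}, it suffices to show that
a factor map $\pi:X\to Y$ with $\pi^*K^0(Y)=K^0(X)$ is injective.
The class $[Y]$ is divisible by every $h_n$,
so $\kappa$ factors through $\pi$ by Section~\ref{subsec:factor}.
Suppose that $\pi(x)=\pi(x')$ and $x\neq x'$.
After shifting, we may assume that $x$ and $x'$ differ at the origin.
Their $n$-words $v_n\neq v_n'$ containing the origin
occupy the same interval of $\Z$,
and the same place in $v_{n+1}$ and $v_{n+1}'$.
The modifications of $e_{n+1}$ listed above concern disjoint places,
so $\{v_n,v_n'\}=\{e_n,d_{n,j(n)}\}$ for some $j(n)$.
Moreover, either $j(n+1)=j(n)$, or else $j(n)=0$ and $j(n+1)=n+1$.
Hence $j(n)$ is eventually equal to a constant $j$.
By \eqref{eq:unbounded}, the sums of $f_j(\phi^i(x))-f_j(\phi^i(x'))$
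over intervals of $\Z$ are unbounded.
This is impossible, because $f_j$ is the sum
of a coboundary and a function that factors through $\pi$.

Next we check that $K^0(X)\otimes\Z/2$ is finite.
For large $n$, the sum of a given continuous function $X\to\Z$
along an $n$-word depends only on that word.
So $K^0(X)$ is the increasing union of the subgroups
generated by $\{[C(v)]\mid v\in\cW_n\}$.
The number of occurrences of an $n$-word $v$ in an $(n+1)$-word $v'$
has a parity that is independent of $v'$.
Modulo two, each $[C(v)]$ is therefore a multiple of
$\sum_{v'\in\cW_{n+1}}[C(v')]$.
It follows that $K^0(X)\otimes\Z/2$ has at most two elements.

Finally, we show that condition (2) of Theorem~\ref{thm:FIG} fails.
Let $\pi_n(x)$ consist of the position of the origin in its $(n+1)$-word,
together with the sequence obtained from $x$
by replacing each $(n+1)$-word $d_{n+1,n+1}$ by $e_{n+1}$.
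This defines a factor map onto its image.
By \eqref{eq:law} and Lemma~\ref{blockdescent},
any given marked cover descends along $\pi_n$ for all large $n$.

It remains to see that $\pi_n$ is proper.
For $N\geq n+2$, the words $e_N$ and $d_{N,n+1}$ are distinct,
and by induction they become equal after the replacement.
They differ only at positions at distance at least $h_{N-1}$ from both ends.
Place such a position at the origin, extend both words to points of $X$,
and pass to a limit as $N\to\infty$.
We obtain two distinct points with the same image under $\pi_n$.
By Theorem~\ref{thm:FIG}, $\sD(\phi)$ is not finitely invariably generated.
\end{proof}

\end{document}
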